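\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}

\title{{\bf Relaxation of Axial Charge by Quark Mass\\ beyond the Quenched Limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the evolution equation for axial charge in the D3/D7 plasma with massive quarks. We work at leading order in $\eps=\lambda N_f/4\pi^2N_c$ and on times of order $1/\eps T$, over which the adjoint plasma ceases to be a fixed reservoir. The equation is nonlinear in the charge and in parallel electric and magnetic fields. It has the relaxation form, with coefficients given explicitly by data at the worldvolume horizon of a D7 brane in a spinning black brane. We show that it obeys the second law and we bound the relaxation rate. Near equilibrium we obtain the relaxation time left undetermined by Guo and Lin. Their divergent susceptibility becomes finite, and their mass diffusion and mass dissipation rates are recovered as the limits $\omega\tau\gg1$ of response functions that we give for all $\omega\tau$. For light quarks $1/\tau=\Gamma(3/4)^4N_fm_q^2/\pi^2N_cT$, independent of the coupling.
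\end{abstract}

\section{Introduction}

An imbalance between right- and left-handed quarks drives an electric current along a magnetic field. This is the chiral magnetic effect (CME) \cite{KMW,FKW}, and its size in a quark-gluon plasma depends on how long the imbalance lives. The lifetime usually enters as a parameter $\tau$ in the relaxation time approximation
\begin{equation}\label{rta}
\pd_tn=C\,E\cdot B-\frac{n}{\tau},
\end{equation}
where $n$ is the axial charge density and $C$ is the anomaly coefficient. A microscopic treatment should derive this equation, compute $\tau$, and show what becomes of both when the quark mass, the charge and the fields are not small.

Guo and Lin \cite{GL} studied the mass term $O_\eta$ of the anomaly equation in the quenched D3/D7 model, in linear response. They found that $O_\eta$ diffuses at a rate $\Gamma_m$, which they obtained analytically at $B=0$ and numerically otherwise. They found a dynamical susceptibility that diverges as $1/\omega$. They also showed that the mass term removes a fraction $1-\cos^4\theta_h$ of the charge produced by $E\cdot B$, where $\theta_h$ is the embedding angle at the horizon. The remainder is lost to the adjoint fields, which in the quenched limit absorb charge without responding. The relaxation time was not computed.

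Other work on this model also keeps the adjoint plasma fixed. Following \cite{HNO}, Nakamura and Tanaka \cite{NT} represent the axial chemical potential by a rotating phase of the mass. They fix the rotation rate by imposing a steady state and obtain a nonlinear DC magnetoresistance. Matsumoto and Tanaka \cite{MT} extract numerically the rate at which the flavor sector loses charge to the adjoint sector, for massless quarks with a condensate. In bottom-up models, where there is no reservoir, $\tau$ and the magnetoconductivity have been studied in linear response \cite{JLLS,SY,ABLW}. In particular $1/\tau$ is related there to the horizon value of the symmetry breaking field.

In this paper the mass is constant and the adjoint plasma evolves. The charge it absorbs makes the D3 branes spin, and the spinning geometry then drags the D7 branes. Our main result is the closed system \eqref{main}--\eqref{coef} for the total axial charge and the energy. It has the form \eqref{rta} at finite charge and finite fields, with state dependent $C$ and $\tau$. Near equilibrium, at zero baryon density, it gives
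\begin{equation}\label{tauintro}
\frac1\tau=\frac{\lambda N_fT}{4\pi N_c}\sqrt{1+b^2}\,\sin^2\theta_h\cos^3\theta_h,\qquad b=\frac{2B_{\rm phys}}{\pi\sqrt\lambda\,T^2}.
\end{equation}

The derivation is an adiabatic expansion in $\eps$. Far from equilibrium it assumes that the stationary brane configuration exists and is stable. Near equilibrium we prove the stability that is needed. We borrow the worldvolume horizon method from \cite{KO,HNO} and the interpretation of probe fluxes as loss rates from \cite{KOT,HNO}. Spinning D3 branes have been probed before by D7 branes, to study the phase structure \cite{AFJK}, and by strings, to compute drag and torque \cite{HV}.

Section 2 sets up the model. Section 3 derives the evolution equation and its consequences, and Section 4 summarizes. Two appendices treat the four-form potential and the fluctuations around equilibrium.

\section{The model}

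\subsection{The spinning background}

The field theory is $\cN=4$ $SU(N_c)$ super Yang-Mills theory with $N_f$ fundamental hypermultiplets of mass $m_q$. The axial symmetry is the $U(1)_R$ that rotates the plane transverse to the D7 branes. Quarks carry charge $1/2$, and adjoint fields are charged too \cite{HNO}. We write $n$ for the density of the \emph{total} $U(1)_R$ charge and $\mu=2\mu_5$ for its chemical potential. We set the AdS radius to one, so that $\alpha'^{-2}=\lambda=4\pi g_sN_c$.

The adjoint plasma with this charge is dual to the black D3 brane with one angular momentum \cite{KLT,Cvetic}:
\begin{align}
ds^2&=\sqrt\Delta\Big(-\frac fH dt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2}+d\theta^2\Big)
+\frac{H\sin^2\theta\,D\phi^2+\cos^2\theta\,d\Omega_3^2}{\sqrt\Delta},\label{metric}\\
C_4&=\big(\Delta r^4dt+a\sin^2\theta\,d\phi\big)\wedge d^3x-K\,D\phi\wedge\omega_3 .\label{C4}
\end{align}
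Here $\omega_3$ is the volume form of the unit $S^3$, $D\phi=d\phi-\Omega\,dt$, $a=\ell\sqrt M$, and
\begin{equation}
\begin{gathered}
H=1+\frac{\ell^2}{r^2},\qquad \Delta=1+\frac{\ell^2\cos^2\theta}{r^2},\qquad f=r^2+\ell^2-\frac{M}{r^2},\\
\Omega=\frac{a}{r^2+\ell^2},\qquad K=\frac H\Delta\cos^4\theta .
\end{gathered}
\end{equation}
The last term of \eqref{C4} carries the anomaly. We derive it in Appendix A, in the gauge that is regular where the $S^3$ shrinks. At $\ell=0$ this is the background of \cite{GL} in a different radial coordinate.

The horizon radius obeys $M=r_H^2(r_H^2+\ell^2)$. The densities of energy, charge and entropy are \cite{Gubser,SS}
\begin{equation}\label{thermo}
e=\frac{3N_c^2}{8\pi^2}M,\qquad n=\frac{N_c^2}{4\pi^2}\,a,\qquad s=\frac{N_c^2}{2\pi}r_H\sqrt M .
\end{equation}
They satisfy $de=Tds+\mu\,dn$ with
\begin{equation}
T=\frac{2r_H^2+\ell^2}{2\pi\sqrt{r_H^2+\ell^2}},\qquad \mu=\Omega(r_H)=\frac{\ell\,r_H}{\sqrt{r_H^2+\ell^2}} .
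\end{equation}
Thus $(e,n)$ determine $(M,\ell)$ uniquely. Local thermodynamic stability requires $\ell^2<2r_H^2$.

\subsection{The D7 branes and the anomaly equation}

We absorb a factor $2\pi\alpha'$ into the worldvolume field strength, so that $B=2\pi\alpha'B_{\rm phys}$ and likewise for $E$. The brane action is
\begin{equation}
S=-\frac{\cN}{2\pi^2}\int d^8\xi\sqrt{-\det(g+F)}+\frac{\cN}{4\pi^2}\int P[C_4]\wedge F\wedge F,
\qquad \cN=\frac{\lambda N_fN_c}{(2\pi)^4}.
\end{equation}
The strength of its backreaction is measured by
\begin{equation}
\eps=\frac{4\pi^2\cN}{N_c^2}=\frac{\lambda N_f}{4\pi^2N_c}.
\end{equation}
With $E$ and $B$ along $z$, a stationary homogeneous configuration has
\begin{equation}
\theta(r),\qquad \phi=\nu t+\varphi(r),\qquad A_z=-Et+\alpha(r),\qquad A_t(r),\qquad F_{xy}=B,
\end{equation}
and $r\sin\theta\to2\pi\alpha'm_q$ at the boundary. We take $m_q>0$. The boundary value $\phi_0$ of $\phi$ is the phase of the mass. A constant mass has $\nu=0$, and we keep $\nu$ only as a source for correlators.

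Introduce the notation
\begin{equation}
(v_1,v_2)=(\nu-\Omega,\,-E),\qquad (p_1,p_2)=(\varphi',\,\alpha'),\qquad
(G_1,G_2)=\frac1{\sqrt\Delta}\Big(H\sin^2\theta,\ \frac1{r^2}\Big),
\end{equation}
where in $p_2$ the prime is the radial derivative of $\alpha(r)$. Define the two dimensional metric
\begin{equation}\label{h}
h_{ab}d\xi^ad\xi^b=\sqrt\Delta\Big[-\frac fHdt^2+\Big(\frac1f+\theta'^2\Big)dr^2\Big]+\sum_{i=1}^2G_i\,(v_i\,dt+p_i\,dr)^2 .
\end{equation}
The $(t,r,z)$ block of $g+F$ has determinant $g_{xx}(\det h+A_t'^2)$. The $(x,y)$ block gives $g_{xx}^2+B^2$, and the sphere gives $(\cos^2\theta/\sqrt\Delta)^3$. The DBI Lagrangian is therefore $-\cN W\sqrt{-\det h-A_t'^2}$, with
\begin{equation}
W^2=\frac{r^2}{\Delta}\,(\Delta r^4+B^2)\cos^6\theta .
\end{equation}
Only the last term of \eqref{C4} contributes to the Wess-Zumino action. The momentum conjugate to $A_t$ is the baryon density $J^t=\cN q$. Legendre transforming with respect to $A_t'$ gives $S=\cN\int d^4x\,dr\,\cL$ with
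\begin{equation}\label{L}
\cL=-w\sqrt{-\det h}+KB\,(p_1v_2-v_1p_2),\qquad w=\sqrt{W^2+q^2}.
\end{equation}
The orientation is chosen so that positive $EB$ produces positive charge.

The momenta $\Pi_i=\pd\cL/\pd p_i$ do not depend on $r$. They give the expectation values
\begin{equation}
O_\phi\equiv-\frac{\delta S}{\delta\phi_0}=-\cN\,\Pi_1,\qquad J\equiv\frac{\delta S}{\delta A_z}=\cN\,\Pi_2 .
\end{equation}
The counterterms do not contribute for constant $E$, $B$ and $\nu$. At the boundary $K\to1$, and the two terms of \eqref{L} split $O_\phi$ into the mass term $O_\eta$ and the anomaly $\cN EB$, as in \cite{GL}. The Ward identities for the total charge and energy are
\begin{equation}\label{ward}
\pd_tn=O_\phi=O_\eta+\cN EB,\qquad \pd_te=EJ+\nu\,O_\phi .
\end{equation}
They contain no loss term, because $n$ and $e$ include the adjoint sector.

We have left out the gluonic anomaly, which is $N_f$ times the instanton density. That operator is dual to the axion. The axion is constant in \eqref{metric}, is sourced by the branes at order $N_f$, and has a kinetic coefficient of order $\lambda^2$. The omitted term is thus of order $\lambda^2N_f^2\sim\eps\cN$, one order beyond the terms we keep.

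\section{Mass effect on long time scales}

\subsection{Rates from the worldvolume horizon}

The component $h_{tt}$ is negative near the boundary, and it equals $\sum_iG_iv_i^2\ge0$ at $r_H$. On any embedding that reaches the black brane it therefore vanishes at some $r_*\ge r_H$. We consider embeddings with such a worldvolume horizon, and mark values there by a star.

Since $-\det h=h_{tr}^2-h_{tt}h_{rr}$ and $h_{tr}=\sum_iG_iv_ip_i$, the DBI part of the momenta is
\begin{equation}
\Pi_i^{\rm DBI}=-wG_i\,\frac{h_{tr}v_i-h_{tt}p_i}{\sqrt{h_{tr}^2-h_{tt}h_{rr}}} .
\end{equation}
For an embedding that is smooth and timelike at $r_*$, this equals $-wG_iv_i\,{\rm sgn}\,h_{tr}$ there. The null directions of $h$ at $r_*$ are $dr=0$ and $dr/dt=-2h_{tr}/h_{rr}$, so the infalling condition is $h_{tr}>0$. (If $r_*=r_H$, the same argument applies in ingoing coordinates.) We add the Wess-Zumino part and use $G_1/G_2=(r^2+\ell^2)\sin^2\theta$. The result is
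\begin{align}
O_\phi&=\cN K_*EB-\sigma_*\,(r_*^2+\ell^2)\sin^2\theta_*\,(\Omega_*-\nu),\label{Ophi}\\
J&=\sigma_*E+\cN K_*B\,(\Omega_*-\nu),\label{J}
\end{align}
where $\sigma_*=\cN(wG_2)_*$. For $\ell=q=0$ these are, up to conventions, the rotating brane formulas of \cite{NT}.

At constant mass they simplify. Set $\nu=0$ and use $f/H=r^2-M/(r^2+\ell^2)$ to find
\begin{equation}
\frac{h_{tt}}{G_2}=-(r^2+\ell^2\cos^2\theta)\Big(r^2-\frac{M}{r^2+\ell^2}\Big)+\frac{M\ell^2\sin^2\theta}{r^2+\ell^2}+E^2=M+E^2-\Delta r^4 .
\end{equation}
The worldvolume horizon is therefore at
\begin{equation}\label{rstar}
r_*^2\,(r_*^2+\ell^2\cos^2\theta_*)=U,\qquad U\equiv M+E^2 .
\end{equation}
There $G_2^2=1/U$ and $\Delta=U/r_*^4$. Moreover $(r_*^2+\ell^2)\Omega_*=a$. So the drag term in \eqref{Ophi} is $\sigma_*\sin^2\theta_*$ times $a$, which by \eqref{thermo} is proportional to the charge density itself.

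\subsection{The evolution equation}

In \eqref{ward} the densities are of order $N_c^2$, while the right hand sides are of order $\cN\sim\eps N_c^2$. The state thus changes on the slow time $\bar t=\eps t$. We expand all bulk fields in $\eps$ at fixed $\bar t$.

At order $\eps^0$, both the brane source and the $\bar t$ derivatives drop out of the supergravity equations. The closed string fields are then \eqref{metric} and \eqref{C4} with parameters $M(\bar t)$ and $\ell(\bar t)$, and the D7 brane is a stationary probe in this geometry. The other R-charges vanish by $SO(4)$ symmetry. For now we take $qE=0$, so that no momentum is injected and the plasma stays at rest.

At order $\eps$ the bulk constraints impose \eqref{ward}. Their right hand sides already carry a factor $\cN$, so they are given by \eqref{Ophi} and \eqref{J}. The flavor contributions to $n$ and $e$, like the backreaction corrections to \eqref{thermo}, are of order $\cN$. Their time derivatives are of order $\eps\cN$ and can be dropped. The left hand sides are then given by \eqref{thermo}. For $\nu=0$ we obtain, up to corrections of relative order $\eps$,
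\begin{equation}\label{main}
\pd_tn=\cN K_*EB-\frac n\tau,\qquad \pd_te=EJ,\qquad J=\sigma_*E+\eps\,\frac{r_*^2\cos^4\theta_*}{U}\,B\,n ,
\end{equation}
where
\begin{equation}\label{coef}
\begin{gathered}
\frac1\tau=\frac{4\pi^2}{N_c^2}\,\sigma_*\sin^2\theta_*,\qquad K_*=\frac{r_*^2(r_*^2+\ell^2)}{U}\cos^4\theta_*,\\
\sigma_*=\cN\sqrt{\frac{U+B^2}{U^2}\,r_*^6\cos^6\theta_*+\frac{q^2}{U}} .
\end{gathered}
\end{equation}
This is our main result. The system is closed: \eqref{thermo} gives $M$ and $\ell$, \eqref{rstar} gives $r_*$, and $\theta_*$ is fixed by $m_q$ through the Euler-Lagrange equation of \eqref{L}. The last step requires solving a radial ODE, just as $\theta_h$ does in \cite{GL}. No expansion in $n$, $E$, $B$, $q$ or $m_q$ has been made.

Like any adiabatic expansion, this one applies as long as the stationary configuration exists and its other homogeneous modes decay. Far from equilibrium we assume this. Appendix B establishes it for the modes that enter linear response, and rederives the charge equation from the bulk Maxwell equation.

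The mass term follows from \eqref{ward}:
\begin{equation}
O_\eta=-(1-K_*)\,\cN EB-\frac n\tau,\qquad \cos^4\theta_*\le K_*\le\cos^2\theta_* .
\end{equation}
It acts in two ways. It cancels a fraction $1-K_*$ of the anomaly at once, and it slowly relaxes the charge that has been stored.

Two limits provide checks. The massless embedding $\theta\equiv0$ has $K_*=1$ and $1/\tau=0$, so the charge grows at the full anomalous rate. At $E=0$ it has $r_*=r_H$ and $J=\cN B\mu$ for every $\mu$, which is the standard CME. In the opposite limit $\theta_*\to\pi/2$ with $q=0$, all rates vanish and the flavor decouples.

If $qE\neq0$, the plasma also accelerates along $z$. Both $E$ and $B$ are invariant under boosts along $z$, so \eqref{coef} and the expression for $J$ hold in its rest frame. The two evolution equations are then replaced by
\begin{equation}
\pd_\mu(nu^\mu)=\cN K_*EB-\frac n\tau,\qquad \pd_\mu\Big[\frac e3(4u^\mu u^\rho+\eta^{\mu\rho})\Big]=F^{\rho\sigma}J_\sigma,\qquad \pd_\mu J^\mu=0,
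\end{equation}
where $J^\mu$ has rest frame components $(J^t,J^z)=(\cN q,J)$.

\subsection{Entropy production and a bound on the rate}

The first law and \eqref{main} give
\begin{equation}\label{sdot0}
T\pd_ts=EJ-\mu\,\pd_tn=\sigma_*\big(E^2+a\mu\sin^2\theta_*\big)-\cN K_*EB\,(\mu-\Omega_*) .
\end{equation}
The anomalous term can have either sign, so positivity is not automatic. Let $y^2=r_*^2+\ell^2\cos^2\theta_*$, so that $U=r_*^2y^2$. From $a\mu=\ell^2r_H^2$ and \eqref{rstar} we have
\begin{equation}\label{ids}
E^2+a\mu\sin^2\theta_*=(r_*^2-r_H^2)(y^2+r_H^2),\qquad
\mu-\Omega_*=\mu\,\frac{r_*^2-r_H^2}{r_*^2+\ell^2}.
\end{equation}
Hence
\begin{equation}
T\pd_ts=(r_*^2-r_H^2)\Big[\sigma_*(y^2+r_H^2)-\cN EB\mu\,\frac{r_*^2\cos^4\theta_*}{U}\Big].
\end{equation}
Now $|E|\le r_*y$ and $|\mu|\cos\theta_*\le|\ell|\cos\theta_*\le y$. Also $\sigma_*\ge\cN|B|r_*^3\cos^3\theta_*/U$ by \eqref{coef}. The second term in the bracket is therefore at most $\sigma_*y^2$ in magnitude, and
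\begin{equation}\label{second}
T\pd_ts\ \ge\ \sigma_*\,r_H^2\,(r_*^2-r_H^2)\ \ge\ 0
\end{equation}
for all values of the parameters.

By \eqref{ids} the inequality is strict when $E\ne0$ and $\sigma_*>0$. The isolated plasma then has no steady state. For $E$ of order $r_H^2$ and generic mass, it heats up on the same time scale on which the charge relaxes, so the two equations in \eqref{main} must be solved together.

The rate is also bounded. Equation \eqref{rstar} gives $r_*^4\le U$, and $\sin^2\theta\cos^3\theta$ has its maximum $6\sqrt{15}/125$ at $\cos^2\theta=3/5$. At $q=0$ this implies
\begin{equation}\label{bound}
\frac1\tau\le\frac{6\sqrt{15}}{125}\,\eps\,\frac{\sqrt{U+B^2}}{U^{1/4}},\qquad U=\frac{8\pi^2e}{3N_c^2}+E^2,
\end{equation}
whatever the quark mass and the axial charge. For $E=0$ the energy is constant. The charge then decreases monotonically in magnitude, never changes sign, and decays no faster than the exponential with rate \eqref{bound}.

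\subsection{Relaxation time, mass diffusion and susceptibility}

We now linearize in $n$, $E$ and $\nu$ around an equilibrium embedding in the meson melting phase. To this order $r_*=r_0\equiv\pi T$, $\theta_*=\theta_h$ and $\Omega_*=\mu$. Equation \eqref{thermo} gives $n=\chi\mu$ with
\begin{equation}
\chi=\frac{N_c^2T^2}{4}.
\end{equation}
Equations \eqref{ward}, \eqref{Ophi} and \eqref{J} become
\begin{equation}\label{lin}
\chi\,\pd_t\mu=\kappa E-\gamma(\mu-\nu),\qquad J=\sigma_0E+\kappa(\mu-\nu).
\end{equation}
With $b=B/r_0^2$, the coefficients are
\begin{equation}
\sigma_0=\cN r_0\sqrt{(1+b^2)\cos^6\theta_h+q^2/r_0^6},\qquad \kappa=\cN B\cos^4\theta_h,\qquad \gamma=\sigma_0r_0^2\sin^2\theta_h .
\end{equation}
These equations hold for $|\omega|\ll T$ and any value of $\omega\tau$. The relaxation rate is
\begin{equation}\label{tau}
\frac1\tau=\frac\gamma\chi=\frac{\lambda N_fT}{4\pi N_c}\,\sin^2\theta_h\sqrt{(1+b^2)\cos^6\theta_h+q^2/r_0^6},
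\end{equation}
which reduces to \eqref{tauintro} at $q=0$.

For light quarks at $B=q=0$ we can eliminate $\theta_h$. With $x=r^4/r_0^4$, the linearized embedding equation is $16\,\pd_x[x(x-1)\pd_x\theta]+3\theta=0$. Its regular solution is
\begin{equation}
\theta=\theta_h\;{}_2F_1\big(\tfrac14,\tfrac34;1;1-x\big)\ \longrightarrow\ \theta_h\,\frac{\sqrt\pi}{\Gamma(3/4)^2}\,\frac{r_0}{r}\qquad(r\to\infty).
\end{equation}
Matching to $2\pi m_q/\sqrt\lambda\,r$ gives $\theta_h=2\Gamma(3/4)^2m_q/\sqrt{\pi\lambda}\,T$. The coupling then cancels in \eqref{tau}:
\begin{equation}\label{light}
\frac1\tau=\frac{\Gamma(3/4)^4}{\pi^2}\,\frac{N_f}{N_c}\,\frac{m_q^2}{T}\approx0.228\,\frac{N_f}{N_c}\,\frac{m_q^2}{T}.
\end{equation}
This applies for $\eps\ll\theta_h^2\ll1$. The lower limit comes from the gluonic anomaly. With the Chern-Simons diffusion rate $\Gamma_{CS}=\lambda^2T^4/256\pi^3$ \cite{SS2}, it contributes a rate $N_f^2\Gamma_{CS}/2T\chi=\pi\eps^2T/8$.

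Next set $E=0$ and $\nu=-i\omega\phi_0$. Equation \eqref{lin} gives $\mu=\nu/(1-i\omega\tau)$ and $O_\eta=-i\omega\chi\mu$. The retarded correlator of the mass term is therefore
\begin{equation}\label{G}
G_{\eta\eta}(\omega)=\frac{O_\eta}{\phi_0}=-\frac{\chi\,\omega^2}{1-i\omega\tau}.
\end{equation}
For $\omega\tau\gg1$ this tends to $-i\omega\gamma$. It is then diffusive, with rate
\begin{equation}
\Gamma_m=2T\gamma=\frac2\pi\,\cN r_0^4\sin^2\theta_h\sqrt{(1+b^2)\cos^6\theta_h+q^2/r_0^6}.
\end{equation}
At $b=q=0$ this is the analytic result of \cite{GL}. The factor $\sqrt{1+b^2}$ is also implicit in the drag formula of \cite{NT}.

At lower frequency the diffusion stops. By the fluctuation-dissipation theorem, the noise spectrum of $O_\eta$ is $\Gamma_m\,\omega^2\tau^2/(1+\omega^2\tau^2)$. For the charge $Q$ in a volume $V$ and $t\gg1/T$, it follows that
\begin{equation}
\frac{\langle(Q(t)-Q(0))^2\rangle}{V}=\int\frac{d\omega}{2\pi}\,\frac{2\Gamma_m\tau^2(1-\cos\omega t)}{1+\omega^2\tau^2}=2T\chi\,\big(1-e^{-t/\tau}\big).
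\end{equation}
The random walk $\Gamma_mt$ thus saturates at the thermodynamic value. Such a link between $\Gamma_m$, $\chi$ and $\tau$ is expected on general grounds; see \cite{HL} for a discussion at weak coupling.

The dynamical susceptibility of \cite{GL} is $\cN Bn$ divided by the CME current. The source $\phi_0$ couples to $\cN E\cdot B$ as well as to $O_\eta$. The first coupling adds a contact term $-\cN B\nu$ to $J$, which survives even for massless quarks. The response to a source for $O_\eta$ alone is therefore
\begin{equation}
J+\cN B\nu=\cN B\mu\,(1-i\omega\tau\cR_0),\qquad \cR_0\equiv1-\cos^4\theta_h .
\end{equation}
This gives
\begin{equation}\label{chidyn}
\chi_{\rm dyn}(\omega)=\frac{\chi}{1-i\omega\tau\cR_0}.
\end{equation}
Sending $\eps\to0$ first gives $i\gamma/\omega\cR_0$, the $1/\omega$ divergence found in \cite{GL}. Sending $\omega\to0$ first gives the finite value $N_c^2T^2/4$.

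\subsection{Mass dissipation and magnetoconductivity}

Finally set $\nu=q=0$ and apply a weak electric field. Equation \eqref{lin} gives $\mu=\kappa E/\gamma(1-i\omega\tau)$. The fraction of the anomaly removed by the mass term is then
\begin{equation}\label{R}
\cR(\omega)\equiv-\frac{O_\eta}{\cN EB}=1-\cos^4\theta_h+\frac{\cos^4\theta_h}{1-i\omega\tau}.
\end{equation}
For $\omega\tau\gg1$ we recover the dissipation rate $\cR_0$ of \cite{GL}. For $\omega\to0$ we find $\cR=1$, with no subtraction of a loss term. The part that the quenched calculation loses to the reservoir is in fact stored there for a time $\tau$, and is then destroyed by the mass term. It is this part, $1-\cR_0$, that acts as the source in the relaxation equation for the total charge.

The stored charge carries a CME current. The longitudinal conductivity is
\begin{equation}\label{sigma}
\sigma(\omega)=\sigma_0+\frac{\kappa^2/\gamma}{1-i\omega\tau}
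=\sigma_0\Big[1+\frac{b^2\cot^2\theta_h}{1+b^2}\,\frac1{1-i\omega\tau}\Big].
\end{equation}
The first term is the quenched conductivity \cite{ANO}. The second is a Drude peak, of the form familiar from \cite{JLLS,SY}. Its width is of order $\eps T$, but its height is of the same order as $\sigma_0$. The quenched and DC limits therefore do not commute.

Only $\mu-\nu$ appears on the right of \eqref{lin}. For this reason the value $\sigma(0)$ is the one that follows, for weak fields, from the steady state condition of \cite{NT}. Equation \eqref{sigma} shows that a plasma with constant quark mass does reach this value, and that it takes a time $\tau$ to do so. Beyond linear order, a rotating mass and a charged plasma are no longer equivalent.

\section{Summary}

We have followed the axial charge of the D3/D7 plasma over times long enough for the adjoint sector to respond. At leading order in $\lambda N_f/N_c$, the charge obeys the relaxation equation \eqref{main}, coupled to Joule heating. Its coefficients \eqref{coef} hold at finite axial charge, baryon density, quark mass and parallel fields. The evolution satisfies the second law \eqref{second}, and at zero baryon density the rate obeys the mass independent bound \eqref{bound}.

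Near equilibrium the relaxation time is \eqref{tau}, with the light quark limit \eqref{light}. The response functions \eqref{G}, \eqref{chidyn} and \eqref{R} reduce to the quenched results of \cite{GL} for $\omega\tau\gg1$. At zero frequency they give a bounded charge variance, a finite susceptibility and complete dissipation by the mass term.

We have not determined how far from equilibrium the stationary embeddings exist and remain stable, and we have not examined inhomogeneous perturbations. The factor $N_f/N_c$ in $1/\tau$ arises because most of the charge resides in adjoint fields. This should be kept in mind in any comparison with QCD.

\appendix

\section{The four-form potential}

In this appendix ${\sf s}=\sin\theta$ and ${\sf c}=\cos\theta$. The first term of \eqref{C4} is the electric potential of the spinning brane \cite{KLT,Cvetic}. Using $a\Omega-\ell^2r^2=-\ell^2f/H$, its field strength is ${\cal G}\wedge d^3x$ with
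\begin{equation}
{\cal G}=-2r(2r^2+\ell^2{\sf c}^2)\,dt\wedge dr+2\ell^2{\sf sc}\,\frac fH\,dt\wedge d\theta+2a\,{\sf sc}\,d\theta\wedge D\phi .
\end{equation}
With a suitable choice of orientation, its ten dimensional dual is $({\sf c}^3/\Delta^{3/2}r^3)\,{*{\cal G}}\wedge\omega_3$. Here $*$ refers to the $(t,r,\theta,\phi)$ part of \eqref{metric}, and acts as
\begin{equation}
\begin{gathered}
*(dt\wedge dr)=-\frac{H{\sf s}}{\sqrt\Delta}\,d\theta\wedge D\phi,\qquad
*(dt\wedge d\theta)=\frac{H{\sf s}}{f\sqrt\Delta}\,dr\wedge D\phi,\\
*(d\theta\wedge D\phi)=\frac{\sqrt\Delta}{H{\sf s}}\,dt\wedge dr .
\end{gathered}
\end{equation}
Therefore
\begin{equation}
\frac{{\sf c}^3\,{*{\cal G}}}{\Delta^{3/2}r^3}=\frac{2H{\sf sc}^3(2r^2+\ell^2{\sf c}^2)}{\Delta^2r^2}\,d\theta\wedge D\phi+\frac{2\ell^2{\sf s}^2{\sf c}^4}{\Delta^2r^3}\,dr\wedge D\phi+\frac{2a\,{\sf c}^4}{H\Delta r^3}\,dt\wedge dr .
\end{equation}
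For $K={\sf c}^4(r^2+\ell^2)/(r^2+\ell^2{\sf c}^2)$, the three coefficients are $-\pd_\theta K$, $-\pd_rK$ and $-K\Omega'$. The right hand side is thus $-d(KD\phi)$, and $dC_4$ is self-dual.

\section{Fluctuations around equilibrium}

Take a static black hole embedding with $0<\theta<\pi/2$ and $\ell=E=\nu=0$. The reflection $(z,\phi)\to(-z,-\phi)$ is a symmetry of this state. Under it, $n$, $E$, $\nu$ and the homogeneous fluctuations $X_1=\delta\phi$ and $X_2=\delta A_z$ are odd, while $\delta\theta$ and $\delta e$ are even. The even fields therefore decouple at linear order.

We first show that the brane has no slow or growing mode in the odd sector. Define the tortoise coordinate by $d\zeta=\sqrt{-h_{rr}/h_{tt}}\,dr$, with $\zeta\to-\infty$ at the horizon. The quadratic action per unit $\zeta$ is
\begin{equation}
\cL_2=\frac12\sum_iwG_i\big[\dot X_i^2-(\pd_\zeta X_i)^2\big]+KB\big(\dot X_2\,\pd_\zeta X_1-\dot X_1\,\pd_\zeta X_2\big).
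\end{equation}
The Wess-Zumino term drops out of both the energy density and the energy flux. So, for complex solutions,
\begin{equation}\label{energy}
\pd_t\sum_i\frac{wG_i}{2}\big(|\dot X_i|^2+|\pd_\zeta X_i|^2\big)=\pd_\zeta\,{\rm Re}\sum_iwG_i\,\dot{\bar X}_i\,\pd_\zeta X_i ,
\end{equation}
with $wG_i>0$. Consider a source-free infalling mode. It has $X_i=O(r^{-2})$ at the boundary, where the flux then vanishes, and $X_i\simeq c_ie^{-i\omega(t+\zeta)}$ at the horizon. There are three cases to exclude.
\begin{itemize}
\item If ${\rm Im}\,\omega>0$, the mode decays as $\zeta\to-\infty$. Its energy is finite and conserved, yet proportional to $e^{2t\,{\rm Im}\,\omega}$. The mode must vanish.
\item If $\omega$ is real and nonzero, the left side of \eqref{energy} vanishes. The horizon flux $\omega^2\sum_iwG_i|c_i|^2$ is then zero. So $c_i=0$, and the infalling solution with these data vanishes.
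\item If $\omega=0$, each $wG_i\pd_\zeta X_i$ is constant. Regularity at the horizon sets the constant to zero, and the boundary condition gives $X_i=0$.
\end{itemize}
The probe response is therefore regular at $\omega=0$, and its expansion in $\omega$ is governed by a scale independent of $\eps$.

The slow mode comes from the gauge field $V$ of $\phi$ rotations. At linear order it enters the brane action only through $D\phi=d\phi+V$. Its own action is $-(N_c^2/32\pi^2)\int\sqrt{-g_5}\,F_V^2$. In the gauge $V=-\Omega(t,r)\,dt$, define the charge inside radius $r$ by $n(t,r)=-(N_c^2/8\pi^2)\,r^3\pd_r\Omega$. Varying $V_t$ and $V_r$ gives
\begin{equation}
\pd_rn(t,r)=\cN\,\frac{\pd\cL}{\pd\dot\phi},\qquad \pd_tn(t,r)=-\cN\,\Pi_1 .
\end{equation}
By the first equation, $n$ is independent of $r$ up to relative order $\eps$. Hence $\Omega=4\pi^2n/N_c^2r^2$, and $n=\chi\,\Omega(r_0)$. For $|\omega|\ll T$, the momentum $\Pi_1$ is independent of $r$ and is fixed by the infalling condition to be $-[\kappa E-\gamma(\mu-\nu)]/\cN$. The second equation is then the first equation of \eqref{lin}, with its pole at $\omega=-i\gamma/\chi$.

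\end{document}
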